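# MINIMAL VARIETIES AND SIMPLE SEMIRINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We classify the minimal strongly abelian varieties, with no finiteness assumption, in terms of simple idempotent semirings. This is the case that Kearnes, Kiss and Szendrei left open in their study of minimal abelian varieties. Each of these varieties is generated by a reduct of a possibly infinite matrix power of a two-element pointed set, and is categorically equivalent to all of its nontrivial localizations. For nonabelian varieties we prove a result in the opposite direction: no algorithm decides whether a strictly simple algebra generating a minimal variety is finitely based.

## 1. INTRODUCTION

A variety is **minimal** if it is nontrivial and has no nontrivial proper subvariety. A minimal locally finite variety is generated by a strictly simple algebra, and Kearnes and Szendrei [6, 7] studied these generators by localizing them to the range of an idempotent term. Behind that work lies the problem of classifying minimal varieties. The locally finite abelian ones were classified in [5, 13]. Kearnes, Kiss and Szendrei [3] set out to remove local finiteness. They proved that a minimal abelian variety is affine or strongly abelian. They also announced a reduction of the affine case to simple rings, and a reduction of the strongly abelian case to simple monoids with zero when the essential arities of terms are bounded. The unbounded case remained open [3, 4].

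In this paper we treat all minimal varieties that contain a nontrivial strongly abelian algebra. In Section 2 we attach an idempotent semiring to such a variety. In Section 3 we prove that these varieties correspond bijectively to pairs consisting of a simple idempotent semiring and a clone of linear forms over it, subject to three axioms, and we determine which pairs give strongly abelian varieties. As in [3], a classification here means a reduction to simple objects. We do not enumerate the pairs, and Example 4.4 indicates why a list should not be expected. In Section 4 we show that localization is always a categorical equivalence for these varieties, and use it to sort them into three kinds. Section 5 shows how different the nonabelian case is: every finite algebra with a trivial subalgebra can be encoded in a strictly simple algebra that generates a minimal variety.

Our languages have no nullary symbols. A constant is a constant unary term.

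## 2. THE SEMIRING OF A STRONGLY ABELIAN ALGEBRA

Let $t(\bar x,\bar y)$ be a polynomial of an algebra $\mathbf A$, with its variables divided into two blocks. Call $\bar u$ and $\bar v$ **interchangeable** in the block $\bar y$ if $t(\bar c,\bar u)=t(\bar c,\bar v)$ for all $\bar c$. The algebra is **strongly abelian** if $t(\bar a,\bar u)=t(\bar b,\bar v)$ always implies that $\bar u$ and $\bar v$ are interchangeable. This implication is the **strong term condition**. It is inherited by subalgebras and products, so a variety generated by a strongly abelian algebra has strongly abelian free algebras. A variety is called strongly abelian only if all of its members are.

Our semirings have $0$ and $1$, and $0$ annihilates. A semiring is **idempotent** if $a+a=a$. In that case a sum is $0$ only if each summand is. A semiring or monoid is **simple** if it has exactly two congruences. A **form** over a semiring $S$ is an operation $a_1x_1+\dots+a_nx_n$ on $S$, which we identify with its tuple of **coefficients** $(a_1,\dots,a_n)$. A form whose coefficients add up to $1$ is a **partition of unity**.

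For the rest of this section $\mathcal V$ is a nontrivial variety whose free algebra $\mathbf F$ of countably infinite rank is strongly abelian. Let $P$ be the monoid of unary polynomials of $\mathbf F$. The finite subsets of $P$ form a semiring under union and elementwise composition. Put $K\equiv L$ if, for all $f,g\in P$,

$$fKg \text{ contains a nonconstant map}\iff fLg\text{ contains a nonconstant map}.$$

This is a congruence. Let $S$ be the quotient, and let $M\subseteq S$ consist of the classes of the one-element sets. Then $0\ne1$, the set $M$ is a submonoid containing $0$, and every element of $S$ is a sum of elements of $M$. Moreover:

(Z) *If $a\neq b$ in $S$, then there are $f,g\in M$ such that exactly one of $fag$ and $fbg$ is $0$.*

The construction is modeled on the syntactic semiring of a language [11]. A related device, comparing elements by the polynomials that send them to zero, is used in [3].

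For a term $t(x_1,\dots,x_n)$, let $\partial_it\in M$ be the class of a polynomial obtained from $t$ by fixing all variables except $x_i$. By the strong term condition this class does not depend on the values chosen. Every element of $M$ arises in this way, and $\partial_it\ne0$ if and only if $t$ depends on $x_i$ in $\mathcal V$.

**Lemma 2.1.** *The map $t\mapsto(\partial_1t,\dots,\partial_nt)$ is a homomorphism from the clone of $\mathcal V$ to the clone of forms over $S$.*

*Proof.* Projections go to projections. It remains to show that

$$\partial_j\big(t(s_1,\dots,s_n)\big)=\sum_i\partial_it\cdot\partial_js_i .$$

Fix all variables except $x_j$, so that each $s_i$ becomes a unary polynomial, and let $t_i\in P$ represent $\partial_it$. Choose $f,g\in P$ and $a,b\in F$. By the strong term condition for the polynomial $ft$,

$$ft(s_1g(a),\dots,s_ng(a))=ft(s_1g(b),\dots,s_ng(b))$$

holds if and only if $ft_is_ig(a)=ft_is_ig(b)$ for every $i$. Hence $ft(s_1g,\dots,s_ng)$ is constant if and only if all the maps $ft_is_ig$ are constant. This is the required equality. □

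The next lemma is the main step. It compresses an equational derivation of any length into a single idempotent term.

**Lemma 2.2.** *Assume that $\mathcal V$ is minimal. For every nonzero $m\in M$ there is a term $d$ such that $\mathcal V\models d(x,\dots,x)=x$ and $\partial_id\in MmM$ for all $i$.*

*Proof.* Write $m=\partial_1t$. The identity $t(x,\bar z)=t(y,\bar z)$ fails in $\mathcal V$, so it defines the trivial subvariety. Hence the free algebra on $x,y$ contains a Mal'cev chain $x=w_0,w_1,\dots,w_k=y$ in which each step has the shape

$$w_{j-1}=q(a(x,y),x,y),\qquad w_j=q(b(x,y),x,y).$$

Here $a,b,q$ are terms depending on $j$, and $q(z,x,y)$ is obtained by applying a unary polynomial to some $t(z,\bar u)$. In particular $\partial_1q\in Mm$.

We construct idempotent terms $d_j(x_1,\dots,x_j,v)$ such that $\partial_id_j\in MmM$ for $i\le j$ and

$$d_j(x,\dots,x,w_j)=x. \tag{2.1}$$

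Start with $d_0(v)=v$. Given $d=d_{j-1}$, put

$$D(\bar x,z,v,v')=d(\bar x,q(z,v,v')),\qquad d_j(\bar x,x_j,v)=D(\bar x,a(x_j,x_j),v,v).$$

By Lemma 2.1 the first $j$ coefficients of $d_j$ lie in $MmM$. Substituting an element $v$ for both $x$ and $y$ in (2.1) for $d$ gives

$$d(v,\dots,v,q(a(v,v),v,v))=v=d(v,\dots,v,v).$$

Thus $d_j$ is idempotent and, by the strong term condition,

$$d(\bar c,v)=D(\bar c,a(v,v),v,v)\quad\text{for all }\bar c,v. \tag{2.2}$$

Take $\bar c=(x,\dots,x)$. Using (2.1) for $d$, and then (2.2), we obtain

$$D(\bar c,a(x,y),x,y)=x=D(\bar c,a(x,x),x,x),$$
$$D(\bar c,b(x,y),x,y)=d(\bar c,w_j)=D(\bar c,a(w_j,w_j),w_j,w_j).$$

So in the last two variables of $D$, the pair $(x,y)$ is interchangeable with both $(x,x)$ and $(w_j,w_j)$. Therefore

$$d_j(x,\dots,x,w_j)=D(\bar c,a(x,x),w_j,w_j)=D(\bar c,a(x,x),x,x)=x,$$

which completes the induction.

Finally, $d_k(x,\dots,x,y)=d_k(x,\dots,x,x)$, so $d_k$ does not depend on its last variable. Its last coefficient is $0\in MmM$, and $d_k$ is the desired term. □

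## 3. THE CLASSIFICATION

Let $S$ now be any idempotent semiring with $0\neq1$, and let $\Omega$ be a clone of forms over $S$. The set $M$ of all coefficients of members of $\Omega$ is a submonoid containing $0$. Let $\mathcal V(S,\Omega)$ be the variety generated by the algebra $(S;\Omega)$. Its terms may be identified with the members of $\Omega$.

We call $(S,\Omega)$ **admissible** if $S$ is simple and the following hold.

(A1) Every element of $S$ is a sum of elements of $M$.

(A2) Every $(a_1,\dots,a_n)\in\Omega$ is **direct**: if $\sum a_is_i=\sum a_is_i'$ with $s_i,s_i'\in S$, then $a_is_i=a_is_i'$ for all $i$.

(A3) For every nonzero $m\in M$, the clone $\Omega$ contains a partition of unity with all coefficients in $MmM$.

For $f\in M$ we write $\hat f$ for a member of $\Omega$ with first coefficient $f$. In an expression $\hat f(s)$, the remaining places are filled with new variables. Thus the coefficients of $\hat f(s)$ at the variables of $s$ are those of $s$ multiplied on the left by $f$.

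**Lemma 3.1.** *If* (A1) *and* (A3) *hold, then $S$ is simple if and only if* (Z) *holds.*

*Proof.* Relate $a$ to $b$ when $fag=0\Leftrightarrow fbg=0$ for all $f,g\in M$. By (A1) this is a congruence, and it separates $0$ from $1$. If $S$ is simple it is the equality relation, which is (Z).

Conversely, assume (Z) and let $\rho$ be a nontrivial congruence. Then $0\mathrel\rho c$ for some $c\ne0$. If $m\in M$ is a nonzero summand of $c$, then $m=m+0\mathrel\rho m+c=c\mathrel\rho0$. By (A3), $1\mathrel\rho0$, so $\rho$ is total. □

**Lemma 3.2.** *Assume that the free algebras of $\mathcal V(S,\Omega)$ are strongly abelian.*

(1) *If $\varepsilon$ is a coefficient of a partition of unity in $\Omega$, then $\varepsilon^2=\varepsilon$, and $\varepsilon b=0$ whenever $\varepsilon$ and $b$ occur at different places of a form in $\Omega$.*

(2) *Assume* (A3). *If $(a_1,\dots,a_n)\in\Omega$, $f,g\in M$ and $fa_1g\neq0$, then there is an $h\in M$ with $hfa_1g\ne0$ and $hfa_i=0$ for all $i>1$.*

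*Proof.* For (1), let $d(x,\bar y)$ be a partition of unity with first coefficient $\varepsilon$, and put $w=d(x,\bar y)$. From $d(w,\dots,w)=d(x,\bar y)$ we get $d(w,\bar y)=d(x,\bar y)$. Comparing coefficients of $x$ gives $\varepsilon^2=\varepsilon$.

Now let $k(x,\bar z)$ be a form $(\varepsilon,\bar b)\in\Omega$, and put $l(x,\bar z,\bar y)=d(k(x,\bar z),\bar y)$. The terms

$$l(k(x,\bar z),\bar z',\bar y)\quad\text{and}\quad l(k(x,\bar z'),\bar z,\bar y)$$

have the same coefficients, so they are equal. Hence $\bar z$ and $\bar z'$ are interchangeable in the middle block of $l$. This means that the coefficients $\varepsilon b_i$ of that block are $0$.

For (2), axiom (A3) provides a nonzero coefficient $\varepsilon=f'fa_1gg'$ of a partition of unity, with $f',g'\in M$. By composition, $\varepsilon$ and the elements $f'fa_i$ $(i>1)$ occur at different places of one form in $\Omega$. By (1), $h=\varepsilon f'$ has the required properties. □

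**Theorem 3.3.** *The assignment $(S,\Omega)\mapsto\mathcal V(S,\Omega)$ induces a bijection between the isomorphism classes of admissible pairs and the term equivalence classes of minimal varieties that contain a nontrivial strongly abelian algebra.*

*Proof.* Let $\mathcal V$ be such a variety. It is generated by each of its nontrivial members, so its free algebras are strongly abelian. Let $S$ be the semiring of Section 2, and let $\Omega$ be the image of the homomorphism in Lemma 2.1. That homomorphism turns $S$ into a nontrivial member of $\mathcal V$, which must generate $\mathcal V$. Hence $\mathcal V$ is term equivalent to $\mathcal V(S,\Omega)$. Conditions (A1) and (Z) hold by construction, (A3) is Lemma 2.2, and $S$ is simple by Lemma 3.1.

To prove (A2), let $(a_1,\dots,a_n)\in\Omega$ and suppose that $a_1s_1\ne a_1s_1'$. By (Z) we may assume that $fa_1s_1g\ne0=fa_1s_1'g$ with $f,g\in M$. Some summand $g_1\in M$ of $s_1g$ satisfies $fa_1g_1\neq0$. Choose $h$ for $f$ and $g_1$ as in Lemma 3.2 (2). Then

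$$hf\Big(\sum a_is_i\Big)g=hfa_1s_1g\ne0=hf\Big(\sum a_is_i'\Big)g .$$

So the two sums differ, and the pair is admissible.

Conversely, let $(S,\Omega)$ be admissible. By (A2) the algebra $(S;\Omega)$ is strongly abelian, so Lemma 3.2 applies. Let $\mathcal W$ be a proper subvariety of $\mathcal V(S,\Omega)$. It satisfies an identity $s=t$ between different forms, and we may assume that their first coefficients $s_1,t_1$ differ. By (Z) we may assume that $m=fs_1g\ne0=ft_1g$ with $f,g\in M$. Let $d$ be a partition of unity with coefficients $\varepsilon_i=f_img_i$, where $f_i,g_i\in M$. The term

$$k_i=\widehat{f_if}\big(s(\widehat{gg_i}(x),\bar z)\big)$$

has coefficient $\varepsilon_i$ at $x$. Replacing $s$ by $t$ changes that coefficient to $0$, so $k_i$ does not depend on $x$ in $\mathcal W$. By Lemma 3.2 (1),

$$d(y_1,\dots,k_i,\dots,y_n)=d(y_1,\dots,x,\dots,y_n)$$

as forms, where $k_i$ and $x$ stand in the $i$th place. Thus in $\mathcal W$ the idempotent term $d$ depends on none of its variables. So $\mathcal W$ is trivial, and $\mathcal V(S,\Omega)$ is minimal.

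It remains to recover an admissible pair from the clone of its variety. A unary polynomial $t(x,\bar u)$ of the free algebra determines the first coefficient of $t$, as one sees by evaluating it at a new free generator. The polynomial is constant exactly when this coefficient is $0$. We obtain a monoid homomorphism from $P$ onto $M$. By (A1) it extends to a homomorphism from the semiring of finite subsets of $P$ onto $S$, and by (Z) its kernel is $\equiv$. The induced isomorphism takes $\partial_it$ to the $i$th coefficient of $t$. Therefore $(S,\Omega)$ is isomorphic to the pair constructed in the first paragraph, which depends only on the clone. □

Next we decide when all members of $\mathcal V(S,\Omega)$ are strongly abelian. Given $(a,\bar b)\in\Omega$, define a graph on $S^2$ by joining

$$(\alpha+\pi a,\ \beta)\quad\text{and}\quad(\alpha,\ \beta+\pi a)$$

whenever $(\pi,\alpha,\beta,\bar b)\in\Omega$ and $\pi b_i=0$ for all $i$. Call $\Omega$ **linked** if, for every $(a,\bar b)\in\Omega$, this graph contains a path from $(a,0)$ to $(0,a)$. A single edge suffices if $\Omega$ contains a form $(\pi,\bar b)$ with $\pi a=a$ and all $\pi b_i=0$.

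**Theorem 3.4.** *The minimal strongly abelian varieties are, up to term equivalence, exactly the varieties $\mathcal V(S,\Omega)$ with $(S,\Omega)$ admissible and $\Omega$ linked. The pair is unique up to isomorphism.*

*Proof.* By Theorem 3.3 it suffices to show that $\mathcal V(S,\Omega)$ is strongly abelian if and only if $\Omega$ is linked. Let $t=(a,\bar b)\in\Omega$.

Assume that $\Omega$ is linked and that $t(u,\bar y)=t(v,\bar y')$ in some member of the variety. If $k=(\pi,\alpha,\beta,\bar b)$ defines an edge, then for all $\bar c$

$$k(t(u,\bar y),u,v,\bar c)=k(t(v,\bar y'),u,v,\bar c).$$

The two sides are the values at $(u,v,\bar c)$ of the forms $(\alpha+\pi a,\beta,\bar b)$ and $(\alpha,\beta+\pi a,\bar b)$. Following a path, we get $t(u,\bar c)=t(v,\bar c)$. The same argument applies to each variable of $t$, and changing one variable at a time yields the strong term condition.

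Conversely, assume that the variety is strongly abelian, and work in the free algebra on $u,v,\bar c,\bar y,\bar y'$. The pair $(t(u,\bar c),t(v,\bar c))$ lies in the congruence generated by $(t(u,\bar y),t(v,\bar y'))$. So its entries are connected by a chain whose steps have the shape

$$\{\,k(t(u,\bar y),u,v,\bar c,\bar y,\bar y'),\ \ k(t(v,\bar y'),u,v,\bar c,\bar y,\bar y')\,\}.$$

Suppose that one member of a step has coefficients $\bar b$ at $\bar c$ and $0$ at $\bar y,\bar y'$. Since a zero sum has zero summands, $k=(\pi,\alpha,\beta,\bar b,\bar0,\bar0)$ with all $\pi b_i=0$. Then the other member has the same property, and the two pairs of coefficients at $(u,v)$ are joined by an edge. Starting from $t(u,\bar c)$, we obtain a path from $(a,0)$ to $(0,a)$. □

Theorem 3.4 answers the question posed as Goal 3 in [3]. By the main result of [3], every minimal abelian variety that it does not cover is affine. Thus each minimal abelian variety is coordinatized by a simple semiring: a ring in the affine case, and an idempotent semiring otherwise.

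The theorem of [5, 13] says that a minimal locally finite strongly abelian variety is term equivalent to a matrix power of the variety of sets or of pointed sets. Matrix powers still appear in general. For a set $X$, let $\mathbf 2^{[X]}$ be the algebra on $\{0,1\}^X$ whose operations are those for which each coordinate of the output is either identically $0$ or a fixed coordinate of a fixed input.

**Corollary 3.5.** *A minimal variety that contains a nontrivial strongly abelian algebra is generated by a reduct of $\mathbf 2^{[X]}$ for some set $X$.*

*Proof.* Let $(S,\Omega)$ be its pair. For $\bar a\in\Omega$, let $E(\bar a)$ be the set of nonzero $f\in M$ such that at most one $fa_i$ is nonzero. By Lemma 3.2 (2), every nonzero element of $M$ has a left multiple in $E(\bar a)$. Also, $E(\bar a)$ contains all nonzero left multiples of its members. Hence some ultrafilter on $M\setminus\{0\}$ contains all these sets.

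Identify $m,m'\in M$ when $fm=fm'$ for almost all $f$. This is a right congruence that separates $1$ from $0$. Let $X$ be the set of its nonzero classes. Suppose $\xi\in X$ is the class of $m$ and $\bar a\in\Omega$. The elements $ma_i$ occur at different places of one form, so at most one $\xi a_i$ is nonzero. Define

$$\bar a(x_1,\dots,x_n)(\xi)=\begin{cases}x_i(\xi a_i)&\text{if }\xi a_i\ne0,\\0&\text{if there is no such }i.\end{cases}$$

A composite form has coefficients $c_j=\sum_ia_ib_{ij}$. In the first case $\xi c_j=\xi a_ib_{ij}$, and in the second $\xi c_j=0$. So this interpretation respects composition, and it clearly respects projections. It defines a nontrivial member of the variety, which is a generator by minimality. □

## 4. LOCALIZATION

Throughout this section $(S,\Omega)$ is admissible and $\mathcal V=\mathcal V(S,\Omega)$.

We recall some notions from [7]. If $e$ is a unary term with $e^2=e$, the **localization** $e(\mathbf A)$ is the set $e(A)$ equipped with the operations $et$, where $t$ ranges over all terms. The term $e$ is **dense** for $\mathbf A$ if $e(A)$ generates $\mathbf A$. It is **separating** for $\mathbf A$ if the maps $eg$, with $g$ a unary term, separate the points of $A$. The class $e(\mathcal V)$ is a variety, and it is generated by $e(\mathbf A)$ whenever $\mathbf A$ generates $\mathcal V$. By Theorem 2.3 of [7], if $e$ is dense and separating for all members of $\mathcal V$, then localization is a categorical equivalence from $\mathcal V$ to $e(\mathcal V)$.

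**Lemma 4.1.** *If a term $t(x,\bar z)$ depends on $x$, then there are a term $R$ and unary terms $g_1,\dots,g_n$ such that*

$$\mathcal V\models x=R\big(t(g_1(x),\bar z),\dots,t(g_n(x),\bar z)\big),$$

*and $R(t(x_1,\bar z),\dots,t(x_n,\bar z))$ does not depend on $\bar z$.*

*Proof.* Let $m$ be the first coefficient of $t$, and let $d$ be a partition of unity with coefficients $\varepsilon_i=f_imh_i$. By Lemma 3.2 (1), $\varepsilon_i$ annihilates every coefficient of $\hat f_i(t(\hat h_i(x),\bar z))$ except the coefficient $\varepsilon_i$ at $x$. Put $g_i(x)=\hat h_i(x,\dots,x)$ and

$$R(y_1,\dots,y_n)=d\big(\hat f_1(y_1,\dots,y_1),\dots,\hat f_n(y_n,\dots,y_n)\big).$$

Both assertions follow by comparing coefficients. □

This identity is an analogue of the Mal'cev-like condition of [6], with a single equation in place of a chain.

**Theorem 4.2.** *For every nonconstant unary term $e$ with $e^2=e$, localization is a categorical equivalence from $\mathcal V$ to $e(\mathcal V)$. The variety $e(\mathcal V)$ is again minimal and contains a nontrivial strongly abelian algebra.*

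*Proof.* Lemma 4.1 gives $x=R(eg_1(x),\dots,eg_n(x))$, so $e$ is dense and separating for every member of $\mathcal V$. If $e(\mathbf A)$ is nontrivial, then $\mathbf A$ generates $\mathcal V$, so $e(\mathbf A)$ generates $e(\mathcal V)$. Finally, the localization of a strongly abelian algebra is strongly abelian. □

Call a partition of unity $(\varepsilon,\varepsilon')\in\Omega$ **primitive** if $\varepsilon\ne0$ and no partition of unity $(\alpha,\beta,\varepsilon')\in\Omega$ has both $\alpha$ and $\beta$ nonzero. A **pairing** is a binary term $\langle x,y\rangle$ for which there are unary terms satisfying $\lambda\langle x,y\rangle=x$ and $\rho\langle x,y\rangle=y$.

**Theorem 4.3.** *Exactly one of the following holds.*

(a) *The essential arities of terms are bounded, and $\mathcal V$ has a nontrivial localization that is term equivalent to the variety of sets or to the variety of $N$-sets. Here $N$ is a simple monoid with zero, and its zero acts as a constant.*

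(b) *The essential arities are unbounded, $\Omega$ has a primitive partition of unity, and $\mathcal V$ has a nontrivial localization $\mathcal W$ with a pairing whose monoid $N$ of coefficients is simple. The variety $\mathcal W$ is determined by $N$, the two coefficients of the pairing, and whether $\mathcal W$ has a constant.*

(c) *$\Omega$ has no primitive partition of unity.*

*Proof.* Suppose first that the arities are bounded. Choose a partition of unity $d$ with as many nonzero coefficients as possible. Let $\varepsilon$ be one of them, and let $\varepsilon'$ be the sum of the others. If $(\alpha,\beta,\varepsilon')\in\Omega$ is a partition of unity, then $\varepsilon'\alpha=\varepsilon'\beta=0$ by Lemma 3.2 (1), so $\varepsilon\alpha=\alpha$ and $\varepsilon\beta=\beta$. Substituting this form into $d$ at the place of $\varepsilon$ shows that $\alpha=0$ or $\beta=0$. Hence $(\varepsilon,\varepsilon')$ is primitive, and the three cases exclude one another.

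Now let $d=(\varepsilon,\varepsilon')$ be primitive. By Lemma 4.1 for $t=d$, there is a unary term $h(x)=R(d(x,z),\dots,d(x,z))$ with coefficient in $S\varepsilon$. The coefficient $c$ of $e(x)=d(x,h(x))$ satisfies $c\varepsilon=c$ and $\varepsilon c=\varepsilon$. Thus $e$ is nonconstant and $e^2=e$. Let $\mathcal W=e(\mathcal V)$.

An idempotent binary term of $\mathcal W$ is given by a form $(\alpha,\beta)\in\Omega$ with $\alpha+\beta=c$, $c\alpha=\alpha$ and $c\beta=\beta$. Then $(\varepsilon\alpha,\varepsilon\beta,\varepsilon')\in\Omega$ is a partition of unity, so $\varepsilon\alpha=0$, say. Hence $\alpha=c\varepsilon\alpha=0$. It follows that every idempotent term of $\mathcal W$ is a projection.

Let $N$ be the monoid of coefficients in the admissible pair of $\mathcal W$. By (A3), $1\in NmN$ for every nonzero $m\in N$. Together with (Z), this shows that $N$ is simple.

Suppose that $\mathcal W$ is essentially unary. If it has a constant, it is the variety of $N$-sets. If it has none, then $N\setminus\{0\}$ is closed under multiplication, so simplicity gives $N=\{0,1\}$ and $\mathcal W$ is the variety of sets. Write $x=R(eg_1(x),\dots,eg_n(x))$. For any term $s$ of $\mathcal V$, each $eg_i(s)$ is a term of $\mathcal W$ applied to elements $eg_j(x_l)$, so it depends on at most one $x_l$. Thus $s$ depends on at most $n$ variables, and (a) holds.

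Otherwise $\mathcal W$ has a form $t=(a,b,\dots)$ with $a,b\ne0$. Choose $f,g,f',g'\in N$ with $fag=f'bg'=1$. By Lemma 3.2 (1), a form with a coefficient $1$ is a projection. Therefore

$$\langle x,y\rangle=t(\hat g(x,\dots,x),\hat g'(y,\dots,y),x,\dots,x)$$

is a pairing, with $\lambda(z)=\hat f(z,\dots,z)$ and $\rho(z)=\hat f'(z,\dots,z)$. In particular the arities are unbounded.

Every term of $\mathcal W$ is a unary term applied to an iterated pairing of its variables. By (A1) and (Z), the semiring of $\mathcal W$ is determined by $N$. So it remains to identify the unary forms. If $\mathcal W$ has a constant, all elements of $N$ are unary forms. If not, we claim that $m\in N$ is a unary form exactly when $fm\ne0$ for all nonzero $f\in N$. If this condition holds, Lemma 3.2 (2) shows that the other coefficients of $\hat m$ vanish. Conversely, let $m$ be a unary form and let $f\neq0$, say $f'fg'=1$. By Lemma 3.2 (1), $f'f$ is a unary form, so $fm=0$ would produce a constant. This proves (b). □

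Case (a) is the bounded case announced in [3]. If $\mathcal V$ is locally finite, then the nonzero elements of $N$ form a group, so $N=\{0,1\}$. This recovers the theorem of [5, 13] up to categorical equivalence, without tame congruence theory.

We turn to examples of the other two cases. In both, $S$ consists of closed binary relations on a Stone space $X$, under union and left-to-right composition, and contains the identity relation $1_U$ of each clopen set $U$. The forms are tuples of partial functions with disjoint domains, and (A1) is evident. Axiom (A2) holds because $a_is_i$ is the restriction of $\sum a_js_j$ to the domain of $a_i$. If $(\xi,\eta)\in a\setminus b$, then $1_Ua1_{U'}\ne0=1_Ub1_{U'}$ for small clopen neighborhoods of $\xi$ and $\eta$, which gives (Z). By Lemma 3.1, only (A3) has to be checked for admissibility.

**Example 4.4.** Let a group act by homeomorphisms on an infinite Stone space $X$, with all orbits dense. Let $S$ consist of the finite unions of restrictions of these homeomorphisms to clopen sets. Let $\Omega$ consist of all tuples of partial functions in $S$ with disjoint domains.

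If $m\in M$ is nonzero, then $1_U\in MmM$ for some nonempty clopen $U$. Finitely many translates of $U$ cover $X$, and making them disjoint gives (A3). Taking for $\pi$ the identity on the domain of $a$ shows that $\Omega$ is linked. Since $X$ has no isolated points, we obtain a minimal strongly abelian variety in case (c).

The partitions of unity determine the clopen algebra of $X$, and the conditions $1_Ua1_{U'}\ne0$ determine each $a\in S$ as a relation. So by Theorem 3.3, two actions give term equivalent varieties only if some homeomorphism matches their orbits. Varieties built from a Boolean algebra and a monoid acting on it are studied by Garner [2] in connection with cartesian closure.

**Example 4.5.** Let $X=\{0,1,2\}^\omega$. Let $S$ be generated by the maps $p_i\colon\xi\mapsto i\xi$ and their converses $c_i$. Then $p_ic_j$ is $1$ for $i=j$ and $0$ otherwise, and $\sum c_ip_i=1$. Let $\Omega$ be generated by the unary forms $0,p_i,c_i$ and one binary form $(a,b)$, which is either

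$$(c_0,\ c_1)\qquad\text{or}\qquad(c_0p_0p_0+c_1p_0p_1,\ c_2).$$

A nonzero coefficient $m$ is a partial function containing a word in the $c_i$ times a word in the $p_i$. Hence $1\in MmM$, and both pairs are admissible.

Each of $p_ia$ and $p_ib$ is $0$ or a word in the $p_j$. By induction, every form in $\Omega$ is therefore represented by a tree built with the operations $c_iw$ and $aw+bw'$. Its leaves are $0$ or $px_l$, where $p$ is a possibly empty word in the $p_j$.

Consider the first choice. Each leaf is obtained by multiplying the form on the left by a word in the $p_j$. Replace each leaf involving the first variable by its word times a new variable. The resulting form $(\pi,\bar b)$ shows that $\Omega$ is linked. A tree that is not a single leaf is annihilated by some $p_i$, so all partitions of unity are projections. Since $(c_0,c_1)$ is a pairing, this is a minimal strongly abelian variety in case (b).

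For the second choice, $\Omega$ is not linked. Here $p_ia=p_0p_i$ for $i=0,1$. Induction on trees shows the following. If $p_0^kp_iw\ne0$ for $i=0,1$, then

$$p_0^kp_iw=p_0^{k'}p_ip\,x_l\qquad(i=0,1)$$

for one word $p$ and one variable $x_l$, where $k'>k$ unless $w$ is a leaf.

An edge from $(a,0)$ to another vertex would require a form $w=(\pi,\alpha,0,b)$ with $\pi a+\alpha=a$ and $\pi a\ne0$. This form is not a leaf, and the observation applies with $k=0$. Since $p_2\pi a=0$, we have $p_i\pi a\ne0$ for $i=0$ or $1$, so $x_l$ is the first variable. It follows that $p_0^{k'}p_0pa=p_0a=p_0p_0$ with $k'\ge1$. But the left side is $0$ or a word of length at least three.

Thus a minimal variety generated by a strongly abelian algebra need not be strongly abelian, and linkedness cannot be dropped from Theorem 3.4.

## 5. NONABELIAN STRICTLY SIMPLE ALGEBRAS

An algebra is **strictly simple** if it is finite, simple and has no nontrivial proper subalgebra. In [7], questions of isomorphism and projectivity for these algebras are reduced to their localizations. We now show that the equational theory admits no such reduction, even when the variety is minimal and a localization is primal.

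We use two standard facts (see [1]). A finite algebra of finite type is finitely based if and only if, for some $n$, its $n$-variable identities define its variety. A primal algebra $\mathbf Q$ of finite type is finitely based, and its variety is $\mathsf{ISP}(\mathbf Q)$.

Let $\mathbf A$ be a nontrivial finite algebra of finite type with a one-element subalgebra $\{o\}$. Regard $\{0,1,2\}$ as a meet semilattice in which $1\wedge2=0$. Put $A^*=A\times\{0,1,2\}$, and call the two entries of an element its **value** and its **tag**. Let $Q=A\times\{0\}$. Fix distinct $\bot,\top\in Q$ and a binary operation $\sigma$ that makes $Q$ primal. The algebra $\mathbf A^*$ has the following operations.

- For each basic operation $f$ of $\mathbf A$, the operation $f^*$ applies $f$ to the values and $\wedge$ to the tags.
- $\iota_j(a,i)=(a,j)$ for $j=0,1,2$. We write $e=\iota_0$.
- For $j=1,2$, $\tau_j(x)$ is $\top$ if $x$ has tag $j$, and $\bot$ otherwise.
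- $x\uparrow y=\sigma(e(x),e(y))$.
- $r(x,u)$ is $x$ if $u=\top$, and $e(x)$ otherwise.

**Theorem 5.1.** *The algebra $\mathbf A^*$ is strictly simple, generates a minimal variety, and has the primal localization $e(\mathbf A^*)$. It is finitely based if and only if $\mathbf A$ is.*

*Proof.* Call a term **local** if it is built with $\uparrow$ from terms $e(x_i)$ and $\tau_j(x_i)$. The maps $e,\tau_1,\tau_2$ separate points, so every operation on $A^*$ with values in $Q$ is given by a local term. Write $[\Phi]$ for a local term equal to $\top$ when the condition $\Phi$ holds and to $\bot$ otherwise.

Every element of $A^*$ is named by a constant term, so there are no proper subalgebras. A nontrivial congruence identifies two elements of $Q$, and hence all of them. In any member of the variety, identifying $\top$ with $\bot$ collapses everything. Indeed, $r(x,\top)=x$ and $r(x,\bot)=e(x)$, and some local term $k$ satisfies $k(x,\top)=e(x)$ and $k(x,\bot)=\bot$. So $\mathbf A^*$ is simple and embeds in every nontrivial member of its variety. This proves the first sentence.

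Define the **skeleton** $t^\circ$ of a term $t$ by

$$x^\circ=x,\qquad f^*(t_1,\dots,t_k)^\circ=f(t_1^\circ,\dots,t_k^\circ),\qquad r(t_1,t_2)^\circ=t_1^\circ .$$

It is undefined if this recursion reaches any other operation symbol. If $t^\circ$ is defined, it computes the value of $t$ in $\mathbf A^*$ from the values of the arguments. If it is undefined, one of the tags $1,2$ never occurs as a tag of $t$.

Let $\alpha(x)=[x\text{ has nonzero tag}]$. The following identities hold in $\mathbf A^*$:

$$r(f^*(x_1,\dots,x_k),u)=f^*(r(x_1,u),\dots,r(x_k,u)),\qquad r(r(x,u),v)=r(x,[u=v=\top]), \tag{5.1}$$
$$r(x,\alpha(x))=x,\qquad r(x,\tau_j(x))=r(\iota_je(x),\tau_j(x)). \tag{5.2}$$

If $u(\bar x)=v(\bar x)$ is an identity of $\mathbf A$, then $\mathbf A^*$ also satisfies

$$r(u^*,\gamma)=r(v^*,\gamma),\qquad\text{where }\gamma=[\text{all }x_i\text{ have the same nonzero tag}]. \tag{5.3}$$

Assume that $\mathbf A$ is finitely based. Let $n$ be large, and let $\mathbf B$ be a nontrivial algebra satisfying the $n$-variable identities of $\mathbf A^*$. Then $(e(B);\uparrow)$ lies in the variety of $(Q;\sigma)$, so we may regard it as a subalgebra of a power $Q^X$.

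For $b\in B$ and $\xi\in X$, let $\varphi(b)(\xi)$ be the element of $A^*$ whose images under $e,\tau_1,\tau_2$ are the $\xi$-coordinates of $e(b),\tau_1(b),\tau_2(b)$. This element exists because the image of $A^*$ in $Q^3$ is defined by an equation in $\sigma$. For each basic operation $g$, the terms $eg,\tau_1g,\tau_2g$ equal local terms. Hence $\varphi\colon\mathbf B\to(\mathbf A^*)^X$ is a homomorphism, and it is injective on $e(B)$.

Call the tuple of tags of $\varphi(b)$ the **pattern** of $b$. The set $B_\theta$ of elements with pattern $\theta$ is closed under the operations $f^*$. By (5.2) and (5.3) it satisfies the $n$-variable identities of $\mathbf A$, so when nonempty it belongs to $\mathcal V(\mathbf A)$.

Let $s=t$ be any identity of $\mathbf A^*$, and put $c=s(\bar b)$ and $c'=t(\bar b)$ for a tuple $\bar b$ from $B$. Then $\varphi(c)=\varphi(c')$, so $e,\tau_1,\tau_2$ agree on $c$ and $c'$. Let $\theta$ be their common pattern. If $\theta$ omits $1$ or $2$, then $\alpha(c)=\tau_j(c)$ for some $j$, and $c=c'$ by (5.2).

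Otherwise both skeletons are defined, and $\mathbf A\models s^\circ=t^\circ$. Put $w=\alpha(c)$. Consider a subterm reached in forming either skeleton, evaluated at $\bar b$. Its pattern agrees with $\theta$ wherever $\theta$ is nonzero. If the subterm is $r(t_1,t_2)$, then $t_2(\bar b)$ is $\top$ at those coordinates, so $[t_2(\bar b)=w=\top]=w$. Induction using (5.1) now gives

$$c=r(c,w)=(s^\circ)^*\big(r(b_1,w),r(b_2,w),\dots\big),$$

and likewise for $c'$ and $t^\circ$. All the arguments $r(b_i,w)$ that occur here lie in $B_\theta$. Hence $c=c'$. Thus $\mathbf B\in\mathcal V(\mathbf A^*)$, and $\mathbf A^*$ is finitely based.

Conversely, assume that the $n$-variable identities of $\mathbf A^*$ define its variety. Let $\mathbf C$ satisfy the $n$-variable identities of $\mathbf A$. Let $\mathbf B_0\le(\mathbf A^*)^2$ consist of $m=((o,1),(o,2))$ together with all pairs whose tags are not $1$ and $2$ in some order. The only basic operations of $\mathbf B_0$ with result $m$ are $f^*(m,\dots,m)$ and $r(m,(\top,\top))$.

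Form $\mathbf B$ by replacing $m$ with a copy of $C$. To evaluate a basic operation, collapse $C$ to $m$ and compute in $\mathbf B_0$. When the result is $m$, use instead $f^*(\bar c)=f^{\mathbf C}(\bar c)$ or $r(c,(\top,\top))=c$. Collapsing $C$ is then a homomorphism onto $\mathbf B_0$.

By induction, if $t(\bar b)\in C$, then $t^\circ$ is defined, its variables are assigned elements of $C$, and $t(\bar b)$ is the value of $t^\circ$ in $\mathbf C$. Hence $\mathbf B$ satisfies every $n$-variable identity of $\mathbf A^*$, and so $\mathbf B\in\mathcal V(\mathbf A^*)$. Evaluating the identities (5.3) at elements of $C$ shows that $\mathbf C\in\mathcal V(\mathbf A)$. Thus $\mathbf A$ is finitely based. □

**Corollary 5.2.** *No algorithm decides whether a strictly simple algebra of finite type that generates a minimal variety is finitely based.*

*Proof.* From a Turing machine $\mathcal T$ one can compute McKenzie's finite algebra $\mathbf A(\mathcal T)$. It has finite type and a one-element subalgebra, and it is finitely based if and only if $\mathcal T$ halts [8, 15]. Apply Theorem 5.1. □

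Nonfinitely based minimal locally finite varieties were first constructed by Pigozzi [9], and Szendrei [12] found examples generated by groupoids. The use of tags above is adapted from Płonka sums [10]. Theorem 5.1 transfers both the existence and the nonexistence of a finite basis, which is what Corollary 5.2 requires. Since the localization $e(\mathbf A^*)$ is always primal, the classification of term minimal strictly simple algebras [14] gives no information about this property.
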